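# A short proof of the optimal adjustment set theorem for causal linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A total causal effect can usually be estimated by adjusting for any one of several covariate sets. Henckel, Perković and Maathuis showed that in causal linear models one graphically defined set has the smallest asymptotic variance among all valid adjustment sets. We give a short proof of their theorem in full. It covers joint interventions, several outcomes, arbitrary errors with finite variance and maximally oriented partially directed acyclic graphs (maximal PDAGs), as well as the minimality of the set under faithfulness. The proof uses the fact that a valid set stays valid when the model changes. Varying the error variances gives the limit law of the estimator. Varying the edge coefficients reduces optimality to the Pythagorean theorem. Varying the directed acyclic graph (DAG) within its equivalence class gives the extension to maximal PDAGs.

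## 1 Introduction

Regressing an outcome on a treatment and suitable covariates is a standard way to estimate a total causal effect. The suitable covariate sets, called valid adjustment sets, are characterized by a graphical criterion (Shpitser et al., 2010; Perković et al., 2017, 2018). They all give consistent estimators, but not equally precise ones.

Kuroki and Miyakawa (2003) and Kuroki and Cai (2004) compared certain pairs of valid sets in Gaussian models. Henckel, Perković and Maathuis (2022), henceforth HPM, proved that the non-forbidden parents of the causal nodes form a set $\mathbf O$ that is at least as good as every valid set. Their proof has four stages:

1. a variance formula for non-Gaussian errors (seven lemmas);
2. a d-separation criterion for comparing two sets (five lemmas);
3. the validity of $\mathbf O$ and its d-separation properties (three lemmas);
4. the passage from DAGs to maximal PDAGs (three lemmas).

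Much of the work consists of joining paths and examining the node at which they meet.

Later papers have extended and reinterpreted the theorem. Rotnitzky and Smucler (2020) carried it over to non-parametric estimators. Witte et al. (2020) described $\mathbf O$ as the parent set of the outcome in a latent projection. Runge (2021, Proposition B.1) gave a short information-theoretic argument for one treatment in a DAG, which yields a variance comparison under a further assumption on the estimator. Kim et al. (2026) characterized when a non-parametrically optimal set exists in the presence of hidden variables. For the non-Gaussian variance formula and for equivalence classes, later work refers back to HPM (e.g., Su and Henckel, 2022; Guo et al., 2023).

We prove the whole theorem, including these two parts, from the adjustment criterion alone. Our first step is the variance formula (Proposition 3.1). A valid regression coefficient does not depend on the error variances. Setting its derivative to zero shows that the two relevant residuals share no error term. HPM established this property by path analysis, and our argument for it uses no paths.

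Our second step is the variance comparison (Theorem 3.3). By changing edge coefficients we turn any node of $\mathbf O$ into the outcome, up to independent noise. This gives an orthogonality relation from which optimality follows at once, so no criterion for comparing pairs of sets is needed.

Our third step treats maximal PDAGs. If one set is valid in all the represented DAGs, then so is every set that is valid in one of them. This replaces the comparison of forbidden sets across the class. To our knowledge these three arguments have not been used for this theorem before. Section 4 credits the ideas they build on, and the Supplement contains all proofs.

## 2 Preliminaries

Nodes stand for random variables. We write $[\mathcal G]$ for the class of DAGs represented by a maximal PDAG $\mathcal G$. DAGs and completed PDAGs (CPDAGs) are special cases of maximal PDAGs. Graphical terminology and the definition of a valid adjustment set are in Section A of the Supplement. Throughout, $\mathbf X=\{X_1,\dots,X_{k_x}\}$ and $\mathbf Y=\{Y_1,\dots,Y_{k_y}\}$ are disjoint node sets.

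**Causal linear models.** A causal linear model compatible with a DAG $\mathcal D$ generates $\mathbf V=(V_1,\dots,V_p)^T$ by
$$
V_l=\sum_{V_m\in\operatorname{pa}(V_l,\mathcal D)}\alpha_{lm}V_m+\epsilon_{v_l},\qquad \alpha_{lm}\in\mathbb R .
$$
The errors are independent with mean zero and finite variance. As in HPM, $\mathbf V$ has a density $f$. Hence the error variances are positive and $V_1,\dots,V_p$ are linearly independent. A model is compatible with $\mathcal G$ if it is compatible with some $\mathcal D\in[\mathcal G]$.

**Total effects.** The total effect $\tau_{\mathbf{yx}}$ is the matrix with $E[\mathbf Y\mid do(\mathbf x)]=\tau_{\mathbf{yx}}\mathbf x$. Its $(j,i)$ entry is the sum, over the proper causal paths from $\mathbf X$ to $Y_j$ that start at $X_i$, of the products of the edge coefficients.

**Notation for regressions.** Let $\|T\|^2=E[T^2]$ and $\mathbf X_{-i}=\mathbf X\setminus\{X_i\}$. We write $\sigma_{tt.\mathbf s}$ for the residual variance in the population least squares regression of $T$ on $\mathbf S$. In the regression of $\mathbf Y$ on $\mathbf W=(\mathbf X^T,\mathbf Z^T)^T$, the coefficient matrix of $\mathbf X$ is $\beta_{\mathbf{yx}.\mathbf z}$ and the residual of $Y_j$ is $\delta_j^{\mathbf z}$. The least squares estimator of $\beta_{\mathbf{yx}.\mathbf z}$ from $n$ independent observations is $\hat\tau^{\mathbf z}_{\mathbf{yx}}$.

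Let $H_i^{\mathbf z}$ be the $i$-th entry of $\Sigma_{\mathbf{ww}}^{-1}\mathbf W$, where $\Sigma_{\mathbf{ww}}$ is the covariance matrix of $\mathbf W$. Then $E[H_i^{\mathbf z}T]$ is the coefficient of $X_i$ in the regression of any $T$ on $\mathbf W$. In particular,
$$
E[H_i^{\mathbf z}Y_j]=(\beta_{\mathbf{yx}.\mathbf z})_{j,i},\qquad
E[H_i^{\mathbf z}X_l]=1_{\{l=i\}},\qquad
\|H_i^{\mathbf z}\|^2=(\Sigma_{\mathbf{ww}}^{-1})_{i,i}=\frac1{\sigma_{x_ix_i.\mathbf x_{-i}\mathbf z}} . \tag{1}
$$

## 3 Main results

### 3.1 Total effect estimation via covariate adjustment

We begin with the limit law that gives the variance comparison its meaning.

**Proposition 3.1** (HPM, Proposition 3.1). *Let $\mathbf V$ follow a causal linear model compatible with a DAG $\mathcal D$, and let $\mathbf Z$ be a valid adjustment set relative to $(\mathbf X,\mathbf Y)$ in $\mathcal D$. For all $i$ and $j$, $\sqrt n\,(\hat\tau^{\mathbf z}_{\mathbf{yx}}-\tau_{\mathbf{yx}})_{j,i}$ converges in distribution to a centered normal law with variance*
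$$
a.var(\hat\tau^{\mathbf z}_{\mathbf{yx}})_{j,i}
=\|H_i^{\mathbf z}\|^2\,\|\delta_j^{\mathbf z}\|^2
=\frac{\sigma_{y_jy_j.\mathbf{xz}}}{\sigma_{x_ix_i.\mathbf x_{-i}\mathbf z}} . \tag{2}
$$

The regression may be misspecified, and no moments beyond the second are needed. A set that is valid in a maximal PDAG is valid in every represented DAG, so the proposition applies to maximal PDAGs too.

### 3.2 The optimal adjustment set

**Causal and forbidden nodes.** The causal nodes $\operatorname{cn}(\mathcal G)$ are the nodes outside $\mathbf X$ that lie on proper causal paths from $\mathbf X$ to $\mathbf Y$. The possibly causal nodes $\operatorname{posscn}(\mathcal G)$ are defined in the same way from possibly causal paths. The forbidden set is
$$
\operatorname{forb}(\mathcal G)=\operatorname{possde}(\operatorname{posscn}(\mathcal G),\mathcal G)\cup\mathbf X .
$$
We suppress the fixed pair $(\mathbf X,\mathbf Y)$ in this notation.

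**Definition 3.2.** $\mathbf O(\mathcal G)=\operatorname{pa}(\operatorname{cn}(\mathcal G),\mathcal G)\setminus\operatorname{forb}(\mathcal G)$.

**Theorem 3.3** (HPM, Theorem 3.13). *Let $\mathcal G$ be a causal maximal PDAG with $\mathbf Y\subseteq\operatorname{possde}(\mathbf X,\mathcal G)$, and let $\mathbf O=\mathbf O(\mathcal G)$. Validity is relative to $(\mathbf X,\mathbf Y)$ in $\mathcal G$.*

*(i) The set $\mathbf O$ is valid if and only if some set is valid.*

*(ii) If $\mathbf Z$ is valid and $\mathbf V$ follows a causal linear model compatible with $\mathcal G$, then $a.var(\hat\tau^{\mathbf o}_{\mathbf{yx}})\le a.var(\hat\tau^{\mathbf z}_{\mathbf{yx}})$ entrywise.*

*(iii) If these two matrices are equal and $f$ is faithful to $\mathcal G$, then $\mathbf O\subseteq\mathbf Z$.*

The proof gives the exact loss from using $\mathbf Z$ instead of $\mathbf O$. Solving the equations of the causal nodes splits $Y_j$ into a linear function $L_j$ of $\mathbf X\cup\mathbf O$ and a noise term $\eta_j$. If $R_j^{\mathbf z}$ is the residual of $L_j$ on $\mathbf X\cup\mathbf Z$, then
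$$
a.var(\hat\tau^{\mathbf z}_{\mathbf{yx}})_{j,i}
=\Big(\|H_i^{\mathbf o}\|^2+\|H_i^{\mathbf z}-H_i^{\mathbf o}\|^2\Big)\Big(\|\eta_j\|^2+\|R_j^{\mathbf z}\|^2\Big). \tag{3}
$$
The second term in each factor vanishes when $\mathbf Z=\mathbf O$.

**Example 3.4.** Take the DAG with edges $A\to X\to Y$ and $A\to B\to Y$, with all coefficients and error variances equal to one. Here $\mathbf O=\{B\}$, $L=X+B$, $\eta=\epsilon_y$ and $H^{\mathbf o}=(2X-B)/3$, so $\mathbf O$ has asymptotic variance $2/3$. The valid set $\mathbf Z=\{A\}$ has $H^{\mathbf z}=\epsilon_x$ and $R^{\mathbf z}=\epsilon_b$. Its asymptotic variance by (3) is $(2/3+1/3)(1+1)=2$.

## 4 Discussion

The theorem is due to HPM. So is the plan of showing that two residuals involve disjoint sets of errors and then bounding the two factors in (2) separately. Our proof of Statement (i) for DAGs is a shortened form of the argument for their Lemma E.3.

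Several other ingredients have earlier sources.

- The reduction of consistency to Gaussian errors in Lemma B.1 follows Nandy et al. (2017) and HPM.
- Treating the diagonal of the sample error covariance separately, so that second moments suffice, comes from work on factor analysis (Anderson and Amemiya, 1988). Guo and Perković (2022) obtain related efficiency results for total effects under arbitrary error laws.
- The decomposition $Y_j=L_j+\eta_j$ is an algebraic form of the forbidden projection of Witte et al. (2020).
- The bound on $\|H_i^{\mathbf z}\|$ is a Gauss–Markov argument. Rotnitzky and Smucler (2020) use an analogous projection of inverse propensity weights.
- That $\mathbf X$ contains no descendant of a causal node when a valid set exists is part of Corollary 27 of Perković et al. (2018). The shortest-path arguments in Section C.2 are standard (Perković et al., 2017). We prove both here.
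- Lemma C.4 rests on the observation that agreement of two adjustment formulas depends only on the observational law, as in the confounding equivalence of Pearl and Paz (2010).

We do not use HPM's comparison criterion (their Theorem 3.4), but it also follows quickly from Proposition 3.1. Let $\mathbf Z_1$ and $\mathbf Z_2$ be valid. Suppose that, in the underlying DAG, $\mathbf X\cup\mathbf Z_2$ d-separates $\mathbf Y$ from $\mathbf Z_1\setminus\mathbf Z_2$, and $\mathbf Z_1$ d-separates $\mathbf X$ from $\mathbf Z_2\setminus\mathbf Z_1$. Since (2) depends only on covariances, we may take the errors to be Gaussian. With $\mathbf U=\mathbf Z_1\cup\mathbf Z_2$, the two conditional independences give
$$
\sigma_{y_jy_j.\mathbf{xz}_2}=\sigma_{y_jy_j.\mathbf{xu}}\le\sigma_{y_jy_j.\mathbf{xz}_1},\qquad
\sigma_{x_ix_i.\mathbf x_{-i}\mathbf z_1}=\sigma_{x_ix_i.\mathbf x_{-i}\mathbf u}\le\sigma_{x_ix_i.\mathbf x_{-i}\mathbf z_2}.
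$$
So $\mathbf Z_2$ is at least as efficient as $\mathbf Z_1$.

# Supplement

## A Graphical preliminaries and existing results

**Paths.** A path $(U_0,\dots,U_k)$ is *causal*, or directed, if $U_{l-1}\to U_l$ for all $l$. It is *possibly causal* if the graph has no edge $U_l\leftarrow U_m$ with $l<m$, and *non-causal* otherwise. It is *proper* if $U_0$ is its only node in $\mathbf X$. It is *unshielded* if $U_{l-1}$ and $U_{l+1}$ are never adjacent. Descendants ($\operatorname{de}$) and possible descendants ($\operatorname{possde}$) are reached by causal and possibly causal paths, respectively. Every node is its own descendant and possible descendant.

**Blocking and faithfulness.** A path has *definite status* if each interior node is a collider, has an edge out of it on the path, or has two undirected edges to non-adjacent neighbors on the path. In a DAG every path has definite status. Such a path is *blocked* by $\mathbf Z$ if it has an interior non-collider in $\mathbf Z$ or a collider with no descendant in $\mathbf Z$. Otherwise it is *open*. A density is *faithful* if, whenever two nodes are conditionally independent given a set, that set blocks all definite status paths between them.

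**Maximal PDAGs** (Meek, 1995). The DAGs in $[\mathcal G]$ are Markov equivalent, so the same densities factorize according to each of them. They have the same adjacencies as $\mathcal G$ and contain all its directed edges. By acyclicity, a directed path in any of them is possibly causal in $\mathcal G$. We use only the first orientation rule: $\mathcal G$ contains no $A\to B-C$ with $A$ and $C$ non-adjacent. Applied edge by edge, it gives:

> (R) An unshielded possibly causal path in $\mathcal G$ whose first edge is directed is a causal path.

**Definition A.1.** A set $\mathbf Z$ disjoint from $\mathbf X\cup\mathbf Y$ is a *valid adjustment set* relative to $(\mathbf X,\mathbf Y)$ in $\mathcal G$ if:

1. every proper possibly causal path from $\mathbf X$ to $\mathbf Y$ starts with a directed edge (amenability);
2. $\mathbf Z\cap\operatorname{forb}(\mathcal G)=\emptyset$;
3. $\mathbf Z$ blocks every proper non-causal definite status path from $\mathbf X$ to $\mathbf Y$.

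For a density $f$ that factorizes according to $\mathcal D$, let $f_{\mathcal D}(\mathbf y\mid do(\mathbf x))$ be the interventional density given by the truncated factorization in $\mathcal D$. Put
$$
f_{\mathbf Z}(\mathbf y\mid\mathbf x)=\int f(\mathbf y\mid\mathbf x,\mathbf z)f(\mathbf z)\,d\mathbf z ,
$$
read as $f(\mathbf y\mid\mathbf x)$ if $\mathbf Z=\emptyset$. The following theorem is the reason for the word "valid". HPM also take it as given, and it is the only result on adjustment that we import.

**Theorem A.2** (Perković et al., 2017, Theorem 4.4). *A set $\mathbf Z$ disjoint from $\mathbf X\cup\mathbf Y$ is valid in $\mathcal G$ if and only if $f_{\mathcal D}(\mathbf y\mid do(\mathbf x))=f_{\mathbf Z}(\mathbf y\mid\mathbf x)$ for every $\mathcal D\in[\mathcal G]$ and every density $f$ that factorizes according to $\mathcal D$.*

As usual, the densities in this statement are understood to be positive, so that all conditional densities are defined. This does not restrict the errors in our results, because validity is a property of the graph. The theorem implies that a set is valid in $\mathcal G$ if and only if it is valid in every $\mathcal D\in[\mathcal G]$.

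## B Proof of Proposition 3.1

*Proof of Proposition 3.1.* Fix $i$, $j$ and the edge coefficients, and write $\tau=(\tau_{\mathbf{yx}})_{j,i}$. Every variable is linear in the error vector $\epsilon$, so we can write
$$
\mathbf W=B\epsilon,\qquad Y_j=a^T\epsilon,\qquad H_i^{\mathbf z}=h^T\epsilon,\qquad \delta_j^{\mathbf z}=d^T\epsilon ,
$$
where $B$ has full row rank. For a positive definite $p\times p$ matrix $S$, define
$$
b(S)=(BSB^T)^{-1}BSa,\qquad \varphi(S)=e_i^Tb(S).
$$
Let $\Omega$ be the diagonal covariance matrix of $\epsilon$, and let $\hat\Omega=n^{-1}\sum_{m=1}^n\epsilon^{(m)}\epsilon^{(m)T}$. The estimator is $\varphi(\hat\Omega)$. The map $\varphi$ is smooth, and its derivative at $\Omega$ in a direction $M$ is
$$
\varphi'(\Omega)[M]=e_i^T(B\Omega B^T)^{-1}B\,M\,\big(a-B^Tb(\Omega)\big)=h^TMd .
$$

Every positive definite diagonal matrix $\Delta$ is the error covariance of a model with the same edge coefficients. Lemma B.1 below therefore gives $\varphi(\Delta)=\tau$. So the derivative vanishes in all diagonal directions, that is,
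$$
h_vd_v=0\quad\text{for every node } v. \tag{4}
$$
Thus $H_i^{\mathbf z}$ and $\delta_j^{\mathbf z}$ involve disjoint sets of errors and are independent.

Let $\hat\Delta$ be the diagonal part of $\hat\Omega$. By the law of large numbers, $\hat\Omega$ and $\hat\Delta$ both tend to $\Omega$ in probability. For $u\ne v$, the product $\epsilon_u\epsilon_v$ has mean zero and finite variance by independence, so $\sqrt n(\hat\Omega-\hat\Delta)=O_p(1)$. We have $\varphi(\hat\Delta)=\tau$, and $h^T\hat\Delta d=0$ by (4). The mean value theorem and the continuity of $\varphi'$ now give
$$
\sqrt n\big(\varphi(\hat\Omega)-\tau\big)
=\sqrt n\,h^T(\hat\Omega-\hat\Delta)d+o_p(1)
=\frac1{\sqrt n}\sum_{m=1}^n(h^T\epsilon^{(m)})(d^T\epsilon^{(m)})+o_p(1).
$$
The summands are independent copies of $H_i^{\mathbf z}\delta_j^{\mathbf z}$, which has mean zero and variance $\|H_i^{\mathbf z}\|^2\|\delta_j^{\mathbf z}\|^2$. The central limit theorem and (1) finish the proof. $\square$

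Fitting an intercept changes $\hat\Omega$ by $O_p(1/n)$ and does not affect the limit.

**Lemma B.1.** *If $\mathbf Z$ is valid in a DAG $\mathcal D$, then $\beta_{\mathbf{yx}.\mathbf z}=\tau_{\mathbf{yx}}$ in every causal linear model compatible with $\mathcal D$.*

*Proof.* Both sides depend only on the edge coefficients and error variances, so we may take the errors to be Gaussian. Then $E[\mathbf Y\mid\mathbf x,\mathbf z]$ is the linear regression function. Since $E[\mathbf Z]=0$, Theorem A.2 gives $E[\mathbf Y\mid do(\mathbf x)]=\beta_{\mathbf{yx}.\mathbf z}\mathbf x$. $\square$

## C Proof of Theorem 3.3

The "only if" part of Statement (i) is trivial. We therefore assume throughout that a valid set $\mathbf Z$ is given.

### C.1 Theorem 3.3 for DAGs

Let $\mathcal D$ be a DAG with $\mathbf Y\subseteq\operatorname{de}(\mathbf X,\mathcal D)$. Put
$$
\mathbf C=\operatorname{cn}(\mathcal D),\qquad \mathbf F=\operatorname{de}(\mathbf C,\mathcal D),\qquad \mathbf O=\operatorname{pa}(\mathbf C,\mathcal D)\setminus(\mathbf F\cup\mathbf X).
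$$
Every causal node has a directed path to $\mathbf Y$ inside $\mathbf C$. Hence each $P\in\mathbf O$ starts a path
$$
P\to C_1\to\dots\to C_k=Y_j,\qquad C_1,\dots,C_k\in\mathbf C, \tag{5}
$$
for some $j$. The proofs use Lemmas C.1 and C.2, which follow them.

*Proof of Statement (i).* Conditions 1 and 2 of Definition A.1 hold trivially for $\mathbf O$. Let $q$ be a proper path from $\mathbf X$ to $\mathbf Y$ that is open given $\mathbf O$. We show that $q$ is causal.

By Lemma C.1, $q$ starts outside $\mathbf F$ and ends in $\mathbf F$. Let $N$ be its last node outside $\mathbf F$, and let $U$ be the next node. Since $\mathbf F$ is closed under descendants, the edge between them is $N\to U$. No node of $\mathbf F$ has a descendant in $\mathbf O$, so no node after $N$ is a collider. Hence $q$ is directed from $N$ onwards.

Lemma C.1(b) now gives $U\in\mathbf C$, and so $N\in\mathbf X\cup\mathbf O$. If $N$ were in $\mathbf O$, it would block $q$. Thus $N\in\mathbf X$. As $q$ is proper, $N$ is its first node and $q$ is causal. $\square$

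*Proof of Statement (ii).* By Lemma C.1(b), solving the equations of the causal nodes in causal order gives
$$
Y_j=L_j+\eta_j,
$$
where $L_j$ is a linear combination of $\mathbf X\cup\mathbf O$ and $\eta_j$ is a linear combination of the errors of $\mathbf C$. Nodes outside $\mathbf F$ have no ancestor in $\mathbf C$. By Lemma C.1(a), $\eta_j$ is therefore independent of $\mathbf X\cup\mathbf Z\cup\mathbf O$. It follows that $\delta_j^{\mathbf z}=\eta_j+R_j^{\mathbf z}$, where $R_j^{\mathbf z}$ is the residual of $L_j$ on $\mathbf X\cup\mathbf Z$, and that
$$
\|\delta_j^{\mathbf z}\|^2=\|\eta_j\|^2+\|R_j^{\mathbf z}\|^2,\qquad \|\delta_j^{\mathbf o}\|^2=\|\eta_j\|^2 .
$$

The difference $H_i^{\mathbf z}-H_i^{\mathbf o}$ is orthogonal to $\mathbf X$ by (1). It is orthogonal to $\mathbf O$ by Lemma C.2, applied to the valid sets $\mathbf Z$ and $\mathbf O$. It is therefore orthogonal to $H_i^{\mathbf o}$, which lies in the span of $\mathbf X\cup\mathbf O$. Hence
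$$
\|H_i^{\mathbf z}\|^2=\|H_i^{\mathbf o}\|^2+\|H_i^{\mathbf z}-H_i^{\mathbf o}\|^2 .
$$
Inserting both displays into (2) gives (3) and Statement (ii). $\square$

*Proof of Statement (iii).* Since $\|H_i^{\mathbf o}\|>0$, equality of the variances forces $R_j^{\mathbf z}=0$ in (3) for every $j$. So every $L_j$ lies in the span of $\mathbf X\cup\mathbf Z$.

Suppose that $P\in\mathbf O\setminus\mathbf Z$, and take a path (5) from $P$ to some $Y_j$. By linear independence, $P$ has coefficient zero in $L_j$. Thus $L_j$ is a function of $\mathbf S=\mathbf X\cup(\mathbf O\setminus\{P\})$, while $\eta_j$ is independent of $(P,\mathbf S)$. Hence $Y_j$ and $P$ are conditionally independent given $\mathbf S$. But the directed path (5) avoids $\mathbf S$ and so is open given $\mathbf S$. This contradicts faithfulness. $\square$

**Lemma C.1.**

*(a) The sets $\mathbf X$, $\mathbf Z$ and $\mathbf O$ are disjoint from $\mathbf F$.*

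*(b) We have $\mathbf Y\subseteq\mathbf C$, and every ancestor of $\mathbf Y$ in $\mathbf F$ lies in $\mathbf C$. Consequently $\operatorname{pa}(\mathbf C,\mathcal D)\subseteq\mathbf C\cup\mathbf X\cup\mathbf O$.*

*Proof.* (a) For $\mathbf Z$ and $\mathbf O$ this holds by definition. If $\mathbf X$ meets $\mathbf F$, take a shortest directed path from $\mathbf C$ to $\mathbf X$. Traverse it backwards and then continue to $\mathbf Y$ by a directed path inside $\mathbf C$. The result is a proper non-causal path without colliders that lies in $\mathbf F$. The set $\mathbf Z$ does not block it, a contradiction.

(b) Cutting a directed path from $\mathbf X$ to $Y_j$ at its last node in $\mathbf X$ shows that $Y_j\in\mathbf C$. An ancestor of $\mathbf Y$ in $\mathbf F$ lies on a directed path from $\mathbf X$ to $\mathbf Y$ whose nodes after the first are all in $\mathbf F$. This path is proper by (a), so the node is causal. Finally, a parent of a causal node is an ancestor of $\mathbf Y$. It thus lies in $\mathbf C$ if it lies in $\mathbf F$, and in $\mathbf X\cup\mathbf O$ otherwise. $\square$

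**Lemma C.2.** *For every valid set $\mathbf Z$, every $P\in\mathbf O$ and every $i$, we have $E[H_i^{\mathbf z}P]=0$.*

*Proof.* Take a path (5). Form a new model by changing the coefficients of the edges into $\mathbf C$: set them to one on this path and to zero elsewhere. The variables outside $\mathbf F$ do not change, so by Lemma C.1(a) neither do $P$ and $H_i^{\mathbf z}$. The new outcome is
$$
\tilde Y_j=P+\epsilon_{c_1}+\dots+\epsilon_{c_k}.
$$
The total effect of $\mathbf X$ on it is zero, because every edge from $\mathbf X$ into $\mathbf C$ now has coefficient zero. Lemma B.1 and (1), applied to the new model, give $E[H_i^{\mathbf z}\tilde Y_j]=0$. The errors of $\mathbf C$ are independent of $H_i^{\mathbf z}$, so $E[H_i^{\mathbf z}P]=0$. $\square$

### C.2 Extension of Theorem 3.3 to maximal PDAGs

Let $\mathcal G$ be a maximal PDAG with $\mathbf Y\subseteq\operatorname{possde}(\mathbf X,\mathcal G)$ and a valid set $\mathbf Z$. Let $\mathcal D\in[\mathcal G]$. For Statements (ii) and (iii), let $\mathcal D$ be the DAG of the linear model.

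*Proof of Theorem 3.3.* The set $\mathbf Z$ is valid in $\mathcal D$, and $\mathbf Y\subseteq\operatorname{de}(\mathbf X,\mathcal D)$ by Lemma C.3. So Section C.1 applies to $\mathcal D$. In particular $\mathbf O(\mathcal D)$ is valid in $\mathcal D$, and hence in $\mathcal G$ by Lemma C.4. It remains to show that $\mathbf O(\mathcal G)=\mathbf O(\mathcal D)$.

Directed paths in $\mathcal G$ are directed in $\mathcal D$, and directed paths in $\mathcal D$ are possibly causal in $\mathcal G$. Therefore
$$
\operatorname{cn}(\mathcal G)\subseteq\operatorname{cn}(\mathcal D)\subseteq\operatorname{posscn}(\mathcal G),\qquad
\operatorname{forb}(\mathcal D)\subseteq\operatorname{forb}(\mathcal G).
$$
This gives $\mathbf O(\mathcal G)\subseteq\mathbf O(\mathcal D)$.

Conversely, let $P\in\mathbf O(\mathcal D)$. Since $\mathbf O(\mathcal D)$ is valid in $\mathcal G$, we have $P\notin\operatorname{forb}(\mathcal G)$. Take a shortest path of the form (5) in $\mathcal D$. It is unshielded, because a shielding edge would point forwards in $\mathcal D$ and shorten it. Its first edge is directed in $\mathcal G$, because $P-C_1$ would put $P$ in $\operatorname{forb}(\mathcal G)$. By (R), the whole path is directed in $\mathcal G$.

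Lemma C.3 supplies a proper causal path from $\mathbf X$ to $C_1$ in $\mathcal G$. Continuing it along $C_1\to\dots\to C_k$ shows that $C_1\in\operatorname{cn}(\mathcal G)$. Hence $P\in\mathbf O(\mathcal G)$.

All three statements now follow from Section C.1. For Statement (iii), we choose the path (5) as above. It is then directed in $\mathcal G$, so it contradicts faithfulness to $\mathcal G$. $\square$

**Lemma C.3.** *Every node of $\operatorname{posscn}(\mathcal G)$, and in particular every node of $\mathbf Y$, is reached from $\mathbf X$ by a proper causal path in $\mathcal G$.*

*Proof.* Cutting a possibly causal path from $\mathbf X$ to $Y_j$ at its last node in $\mathbf X$ shows that $\mathbf Y\subseteq\operatorname{posscn}(\mathcal G)$. Let $U\in\operatorname{posscn}(\mathcal G)$, and take a shortest proper possibly causal path from $\mathbf X$ to $\mathbf Y$ that contains $U$. Its segment up to $U$ is unshielded, since deleting the middle node of a shielded triple would leave a shorter path of the same kind. Its first edge is directed by amenability. By (R), the segment is causal. $\square$

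**Lemma C.4.** *Every set $\mathbf Z'$ that is valid in $\mathcal D$ is valid in $\mathcal G$.*

*Proof.* Let $\mathcal D'\in[\mathcal G]$, and let $f$ factorize according to $\mathcal D'$. Then $f$ also factorizes according to $\mathcal D$. The set $\mathbf Z$ is valid in both DAGs and $\mathbf Z'$ is valid in $\mathcal D$, so
$$
f_{\mathcal D'}(\mathbf y\mid do(\mathbf x))=f_{\mathbf Z}(\mathbf y\mid\mathbf x)=f_{\mathcal D}(\mathbf y\mid do(\mathbf x))=f_{\mathbf Z'}(\mathbf y\mid\mathbf x).
$$
By Theorem A.2, $\mathbf Z'$ is valid in $\mathcal G$. $\square$
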